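\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}

\title{A short proof of the lower bound for branching programs approximating CNFs of bounded treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Razgon proved that for every sufficiently large $k$ there is a class of CNFs
$\varphi$ of primal treewidth at most $k$ with the following property. If a
function keeps at least a $2^{-\sqrt n}$ fraction of the satisfying assignments
of $\varphi$ and has no others, then it needs nondeterministic read-once
branching programs of size $n^{\Omega(k)}$. His proof rests on a lower bound for
a graph parameter called partial matching width. We give a short self-contained
proof of both results, using the same graphs.

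The main step is to exhibit a number $s$ such that \emph{every} set of $s$
vertices has a large edge boundary. This follows from three estimates of one
subadditive function. The width bound is then immediate, and the branching
program bound is obtained by cutting each computation path after every $s$
variables. For any fixed $0<\varepsilon<1$, the same argument allows the fraction
$2^{-n^{1-\varepsilon}}$.
\end{abstract}

\section{Introduction}
This paper gives a simple proof of the following theorem of Razgon
\cite[Theorem 3]{Partial}. For every sufficiently large $k$ there is an infinite
class ${\bf \Phi}_k$ of CNFs of primal treewidth at most $k$ such that, whenever
$\varphi\in{\bf \Phi}_k$ has $n$ variables, $F\subseteq\varphi$ and
$|\varphi|/|F|\leq 2^{\sqrt n}$, every nondeterministic read-once branching
program (NROBP) for $F$ has size $n^{\Omega(k)}$.\footnote{The exponent is printed
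as $\log k/c$ in the statement of that theorem. The abstract and introduction of
\cite{Partial} claim $\Omega(k)$, and this stronger bound is the one we prove.}
Here functions are identified with their sets of satisfying assignments. The case
$F=\varphi$ was settled earlier in \cite{ReadOnce} and extended in \cite{ACMS} to
a bound exponential in the pathwidth for all monotone CNFs of bounded arity and
degree.

Let us compare the two proofs. The CNFs of \cite{Partial} come from the product
of a complete ternary tree and a path. The central statement there is that every
sufficiently large set $V$ of vertices of this graph has \emph{partial matching
width} $\Omega(k\log|V|)$: however $V$ is ordered, some prefix is joined to the
rest of the graph by a matching of that size. The prefix depends on the order,
and it is found by two inductions on the tree, in a chain of seven lemmas. A
computation path is then divided into blocks, and each block receives its own
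prefix, matching and separating node.

We show that there is no need to search for a prefix, because its \emph{length}
can be fixed in advance. A subset of a tree with few boundary edges has a size
that is a short signed sum of subtree sizes. In a complete ternary tree, twice a
subtree size is a power of $3$ minus one, while the number with ternary expansion
$11\ldots1$ is far from all short signed sums of such terms. Lemma \ref{core}
turns this observation into a bound for the product graph, with no induction and
no case analysis. Orders and matchings then disappear from the branching program
argument, since all paths can be cut at the same positions. We also recover the
bound on partial matching width (Theorem \ref{width}) and a trade-off between size
and approximation ratio (Theorem \ref{main}). As in \cite{Partial}, the
approximation is one-sided and the read-once restriction is syntactic.

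Several ingredients are due to others. The graphs and the idea of counting tuples
of nodes are from \cite{Partial}. Splicing two paths to falsify a clause is from
\cite{ReadOnce}, and cutting programs into segments is a standard device, see
\cite{BRS}. The estimate for vertex covers (Lemma \ref{covers}) and its proof are
due to Bova, Capelli, Mengel and Slivovsky \cite{BCMS}; their argument can already
replace the appendix of \cite{Partial}. The signed sum identity is due to
Bharadwaj and Chandran \cite{BC}, who used it to show that complete trees have a
set size that forces a logarithmic boundary; see also \cite{CDR}. Closest in spirit
is the work of Hrube\v{s} and Yehudayoff \cite{HY}. They relate the smallest
boundary of a set in a binary tree to the binary expansion of its size, and
deduce a lower bound for monotone arithmetic branching programs. Our contribution
is the isoperimetric bound for the product graph, which gains the factor $k$,
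together with its short proof and its use in place of the structural analysis of
\cite{Partial}. None of the cited results is used without proof.

Section \ref{sec:prelim} fixes the terminology. Section \ref{sec:width} proves the
isoperimetric bound and derives the bound on partial matching width. Section
\ref{sec:bp} proves the lower bound for NROBPs. The appendix contains the few lines
needed for Lemma \ref{covers}.

\section{Preliminaries}\label{sec:prelim}

{\bf Graphs and boundaries.}
For a set $S$ of vertices of a graph, $\partial S$ is the set of edges with
exactly one end in $S$. Logarithms are binary unless a base is shown.

{\bf Functions and CNFs.}
A Boolean function or a CNF stands for the set of its satisfying assignments,
which gives a meaning to $|F|$ and to $F\subseteq\varphi$. For a set $U$ of
variables, $\varphi\leftarrow U$ consists of the satisfying assignments of
$\varphi$ in which all of $U$ is true. Given a graph $G$ with no isolated vertex,
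the CNF $\varphi(G)$ has a variable for each vertex and a clause $(u\vee v)$ for
each edge $\{u,v\}$. Its primal graph is $G$.

\begin{definition}[{\bf NROBP}]
An NROBP $Z$ is a directed acyclic graph with a single source and a single sink,
in which some edges carry literals, so that every source-sink path reads every
variable exactly once.\footnote{This is the convention of \cite{Partial}.
Replacing `exactly once' by `at most once' changes the size only polynomially
\cite[Appendix A]{ReadOnce}, and so affects only the constant in the bound
$n^{\Omega(k)}$.} Each source-sink path thus carries an assignment, and these
assignments form the function \emph{represented} by $Z$. The \emph{size} $|Z|$ is
the number of nodes.
\end{definition}

\begin{proposition}\label{same}
Two paths of an NROBP from a node $a$ to a node $a'$ read the same variables.
\end{proposition}

{\bf Proof.}
Fix a path from the source to $a$ and a path from $a'$ to the sink. Any path from
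$a$ to $a'$ reads precisely the variables that these two do not read.
$\blacksquare$

\section{Isoperimetry and partial matching width}\label{sec:width}

{\bf Graphs $T(H)$.}
Let $T$ be a complete rooted ternary tree and $H$ a connected graph. By $T(H)$ we
denote their Cartesian product. Its vertex set is $V(T)\times V(H)$, each
\emph{row} $V(T)\times\{i\}$ induces a copy of $T$, each \emph{column}
$\{u\}\times V(H)$ induces a copy of $H$, and there are no other edges.

The class $\mathcal G_k$ consists of all $T(H)$ in which $H$ is the path on
$\lfloor k/2\rfloor$ vertices. These graphs have max-degree at most $6$. They have
treewidth at most $k$, as witnessed by the decomposition along $T$ in which the bag
of $u$ consists of the columns of $u$ and of its parent, if there is one.

\begin{lemma}\label{core}
Let $p=|V(H)|$, $\ell=\lceil\log_3p\rceil$ and $t=(9^r-1)/4$, where $r$ is a
positive integer. Then every set $S$ of exactly $pt$ vertices of $T(H)$ satisfies
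\[
|\partial S|\geq p(2r-\ell-3)/3 .
\]
\end{lemma}

{\bf Proof.}
Write $\|y\|$ for the distance from $y$ to the nearest integer, and put
\[
f(x)=\sum_{\ell<j\leq 2r}\left\|\frac{2x}{3^j}\right\| .
\]
Then $f(x\pm y)\leq f(x)+f(y)$, since the same is true of $\|\cdot\|$. We need
three estimates.
\begin{enumerate}
\item[(a)] $f(x)\leq|x|/p$ for every real $x$. Indeed,
$\sum_{j>\ell}2/3^j=3^{-\ell}\leq1/p$.
\item[(b)] $f((3^i-1)/2)\leq1$ for every integer $i\geq1$. Indeed,
$\|(3^i-1)/3^j\|\leq\|3^{i-j}\|+3^{-j}$, and each of the two terms on the right
sums to $1/2$ over all $j\geq1$.
\item[(c)] $f(t)\geq(2r-\ell)/3$. Indeed, for $1\leq j\leq2r$ the number
$2t/3^j=3^{2r-j}/2-3^{-j}/2$ is within $1/6$ of half an odd integer.
\end{enumerate}

Suppose that $\partial S$ has $b_1$ edges in rows and $b_2$ edges in columns.
Choose a row containing at most $b_1/p$ edges of $\partial S$, and let
$X\subseteq V(T)$ be the part of $S$ in that row.

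Let $\chi$ be the indicator function of $X$ and put
$\delta(u)=\chi(u)-\chi(\mathrm{parent}(u))$, with $\delta(u)=\chi(u)$ at the root.
Then $\chi(v)$ is the sum of $\delta(u)$ along the path from the root to $v$.
Summing over $v$ gives
\[
|X|=\sum_{u\in V(T)}\delta(u)\,|V(T_u)|,
\]
where $T_u$ is the subtree rooted at $u$. At most $b_1/p+1$ of the coefficients
are non-zero, each of them is $\pm1$, and each $|V(T_u)|$ has the form $(3^i-1)/2$.
So (b) gives $f(|X|)\leq b_1/p+1$.

Columns are connected, so all but at most $b_2$ of them lie entirely inside or
entirely outside $S$. Hence the numbers of vertices of $S$ in any two rows differ
by at most $b_2$. The average of these numbers is $t$, so
$\bigl|t-|X|\bigr|\leq b_2$. By (c) and (a),
\[
\frac{2r-\ell}{3}\leq f(t)\leq f(|X|)+f(t-|X|)
\leq\frac{b_1}{p}+1+\frac{b_2}{p}=\frac{|\partial S|}{p}+1 .
\quad\blacksquare
\]

\begin{theorem}\label{iso}
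Let $k$ be sufficiently large and $G\in\mathcal G_k$. For every real $m\geq k^3$
there is an integer $s$ with $1\leq s\leq m$ such that every set $S$ of $s$
vertices of $G$ has $|\partial S|\geq(k\log m)/30$.
\end{theorem}

{\bf Proof.}
Apply Lemma \ref{core} with $p=\lfloor k/2\rfloor$ and the largest $r$ such that
$9^r\leq m/p$, and let $s=p(9^r-1)/4$. Since $2r>\log_3(m/p)-2$,
$\ell<\log_3p+1$ and $m/p^2\geq m^{1/3}$, we get
$|\partial S|\geq p(\log_3m-18)/9$. For large $k$ this is at least
$(k\log m)/30$, because $m\geq k^3$ and $18\log3<30$.
$\blacksquare$

\medskip
Theorem \ref{iso} is all that the next section needs. It also yields the other
main result of \cite{Partial}, namely Theorem 2 of that paper.

\begin{definition}[{\bf Partial matching width} \cite{Partial}]
A set $V\subseteq V(G)$ has \emph{partial matching width} at least $w$ if every
ordering of $V$ has a prefix $S$ such that $\partial S$ contains a matching of at
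least $w$ edges.
\end{definition}

\begin{theorem}\label{width}
Let $k$ be sufficiently large and $G\in\mathcal G_k$. Every $V\subseteq V(G)$ with
$|V|\geq k^3$ has partial matching width at least $(k\log|V|)/330$.
\end{theorem}

{\bf Proof.}
Take $m=|V|$ in Theorem \ref{iso} and let $S$ be the prefix of length $s$. An edge
of $G$ meets at most $10$ others, so a greedy choice finds a matching of at least
$|\partial S|/11$ edges in $\partial S$.
$\blacksquare$

\section{The branching program lower bound}\label{sec:bp}
Let ${\bf \Phi}_k=\{\varphi(G) : G\in\mathcal G_k,\ |V(G)|\geq k^6\}$. This is an
infinite class of monotone $2$-CNFs of primal treewidth at most $k$.

\begin{theorem}\label{main}
There is a constant $c$ such that the following holds for all sufficiently large
$k$. Let $\varphi\in{\bf \Phi}_k$ have $n$ variables and let $Z$ be an NROBP
representing a function $F\subseteq\varphi$.
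\begin{enumerate}
\item[(i)] If $|\varphi|/|F|\leq2^{\sqrt n}$, then $|Z|\geq n^{k/c}$.
\item[(ii)] More generally, if $|\varphi|/|F|\leq2^{n/m}$ for some real $m$ with
$k^3\leq m\leq n$, then $|Z|\geq m^{2k/c}$.
\end{enumerate}
\end{theorem}

Part (i) is the theorem of \cite{Partial}. Part (ii) with $m=n^{\varepsilon}$ gives
the bound $n^{\Omega(\varepsilon k)}$ for the ratio $2^{n^{1-\varepsilon}}$, as soon
as $n^\varepsilon\geq k^3$.

We use the fact that every variable forced to be true costs a constant fraction of
the satisfying assignments. Its proof is in the appendix.

\begin{lemma}[\cite{BCMS}]\label{covers}
If $G$ has max-degree at most $d$ and $U\subseteq V(G)$, then
$|\varphi(G)\leftarrow U|\leq(1+2^{-d})^{-|U|}\,|\varphi(G)|$.
\end{lemma}

The next lemma converts an isoperimetric bound for a single set size into a bound
on the number of assignments that a program can accept.

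\begin{lemma}\label{blocks}
Let $G$ have $n$ vertices, none isolated, and max-degree at most $d$. Suppose that
$|\partial S|\geq b$ for every set $S$ of $s$ vertices, where $1\leq s\leq n$, and
put $q=\lfloor n/s\rfloor$. If an NROBP $Z$ represents $F\subseteq\varphi(G)$, then
\[
|F|\leq|Z|^q\,(1+2^{-d})^{-qb/(2d)}\,|\varphi(G)| .
\]
\end{lemma}

{\bf Proof.}
Assign to each source-sink path the tuple $(a_1,\dots,a_q)$, where $a_i$ is the
head of its labelled edge number $is$, and let $a_0$ be the source. There are at
most $|Z|^q$ tuples. Fix one that occurs, let $\mathcal P$ be the set of paths
having this tuple, and let $U$ be the set of variables that are true on all paths
of $\mathcal P$. The assignments carried by $\mathcal P$ lie in
$\varphi(G)\leftarrow U$. So by Lemma \ref{covers} it suffices to show that
$|U|\geq qb/(2d)$.

By Proposition \ref{same}, all paths of $\mathcal P$ read the same set $V_i$ of
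variables between $a_{i-1}$ and $a_i$. The sets $V_1,\dots,V_q$ are disjoint and
each has size $s$.

We claim that every edge $\{u,v\}$ with $u\in V_i$ and $v\notin V_i$ has an end in
$U$. Otherwise some $P\in\mathcal P$ carries $\neg u$ and some $Q\in\mathcal P$
carries $\neg v$. Replace the segment of $Q$ between $a_{i-1}$ and $a_i$ by the
corresponding segment of $P$. The resulting source-sink path carries both $\neg u$
and $\neg v$, which contradicts $F\subseteq\varphi(G)$.

Each $\partial V_i$ has at least $b$ edges, and an edge belongs to at most two of
these boundaries. Thus at least $qb/2$ edges have an end in $U$, and
$|U|\geq qb/(2d)$.
$\blacksquare$

\medskip
{\bf Proof of Theorem \ref{main}.}
Part (i) is the case $m=\sqrt n$ of part (ii). For (ii), take $s\leq m$ from Theorem
\ref{iso} and apply Lemma \ref{blocks} with $d=6$ and $b=(k\log m)/30$. As
$q=\lfloor n/s\rfloor\geq n/(2m)$, we have $|F|/|\varphi|\geq2^{-n/m}\geq4^{-q}$.
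Taking $q$-th roots in Lemma \ref{blocks} gives
\[
|Z|\geq\tfrac14\,(65/64)^{b/12}=\tfrac14\,m^{\gamma k},
\qquad\text{where }\gamma=\frac{\log(65/64)}{360}.
\]
For $k\geq4/\gamma$ this is at least $m^{\gamma k/2}$, so we may take $c=4/\gamma$.
$\blacksquare$

\begin{thebibliography}{9}
\bibitem{ACMS}
A.~Amarilli, F.~Capelli, M.~Monet and P.~Senellart.
Connecting knowledge compilation classes and width parameters.
arXiv:1811.02944, 2018.

\bibitem{BC}
B.~V.~S.~Bharadwaj and L.~S.~Chandran.
Bounds on isoperimetric values of trees.
arXiv:math/0701587, 2007.

\bibitem{BRS}
A.~Borodin, A.~Razborov and R.~Smolensky.
On lower bounds for read-$k$-times branching programs.
\emph{Computational Complexity}, 3:1--18, 1993.

\bibitem{BCMS}
S.~Bova, F.~Capelli, S.~Mengel and F.~Slivovsky.
A strongly exponential separation of DNNFs from CNF formulas.
arXiv:1411.1995, 2014.

\bibitem{CDR}
L.~S.~Chandran, A.~Das and F.~Ruskey.
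Isoperimetric sequences for infinite complete binary trees, meta-Fibonacci
sequences and signed almost binary partitions.
arXiv:1210.0405, 2012.

\bibitem{HY}
P.~Hrube\v{s} and A.~Yehudayoff.
On isoperimetric profiles and computational complexity.
In \emph{ICALP 2016}, LIPIcs 55, pages 89:1--89:12, 2016.

\bibitem{ReadOnce}
I.~Razgon.
On the read-once property of branching programs and CNFs of bounded treewidth.
arXiv:1411.0264, 2014.

\bibitem{Partial}
I.~Razgon.
Partial matching width and its application to lower bounds for branching programs.
arXiv:1709.08890, 2017.
\end{thebibliography}

\appendix
\section{Proof of Lemma \ref{covers}}
We follow \cite{BCMS}. Identify an assignment with its set of true variables, so
that $\varphi=\varphi(G)$ becomes the set of vertex covers of $G$. Let $v\notin U$
and let $N(v)$ be the set of its neighbours. The map
$C\mapsto(C\cup N(v))\setminus\{v\}$ takes vertex covers containing $U\cup\{v\}$ to
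vertex covers that contain $U$ and omit $v$. It is at most $2^d$-to-one, because $C$
is determined by its image and by $C\cap N(v)$. Therefore
\[
|\varphi\leftarrow U|\geq(1+2^{-d})\,|\varphi\leftarrow(U\cup\{v\})| ,
\]
and the lemma follows by adding vertices one at a time, starting from the empty set.
$\blacksquare$

\end{document}
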